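\documentclass[10pt]{amsart}

\usepackage{amsmath, amsfonts, amssymb, amsthm, bm}
\usepackage[hidelinks]{hyperref}

\newcommand{\MM}{\mathbb{M}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\SSS}{\mathbb{S}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\pfrak}{\mathfrak{p}}
\newcommand{\Ffrak}{\mathfrak{F}}
\newcommand{\Sfrak}{\mathfrak{S}}
\newcommand{\pitilde}{\widetilde{\pi}}
\newcommand{\Hcal}{\mathcal{H}}
\newcommand{\Ecal}{\mathcal{E}}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\diag}{diag}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

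\title[The structure of vectorial Drinfeld modular forms]{An elementary proof of the structure theorem for vectorial Drinfeld modular forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Pellarin and Perkins proved that the Eisenstein series of weights $1$ and $q$ form a basis of the module of vectorial modular forms for the representation $\rho_t^*$ of $\GL_2(\FF_q[\theta])$. We deduce this theorem from one congruence for the determinant of these two series, obtained by evaluating a sum over $\FF_q^2$. The congruence also gives short proofs of their characterization of these forms by specialization at roots of unity, and of stability under Hecke operators.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

A basis of a module of vectorial modular forms can be recognized from its determinant. For $\operatorname{SL}_2(\ZZ)$, this determinant is a power of the discriminant, so it has no zero in the upper-half plane and a prescribed order at the cusp; see \cite{Gan}. In this note we consider a case in positive characteristic where both properties can be read directly from the series defining the basis.

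Let $A=\FF_q[\theta]$, let $\Omega$ be the Drinfeld upper-half plane, and let $\TT$ be the Tate algebra in a variable $t$. Pellarin and Perkins \cite{PP} study the $\TT$-modules $\MM_k^m(\rho_t^*)$ of vectorial modular forms (VMF) $\Omega\to\TT^2$ of weight $k$ and type $m$; see Definition \ref{VMFdef}. The basic examples are
\[\Ecal_k(z)=\sideset{}{'}\sum_{a,b\in A}\frac{1}{(az+b)^k}\binom{a(t)}{b(t)}.\]
Their structure theorem \cite[Theorem 3.9]{PP} states that
\begin{equation}\label{introeq}
\MM_k^m(\rho_t^*)=\MM_{k-1}^m\,\Ecal_1\oplus\MM_{k-q}^m\,\Ecal_q,
\end{equation}
where $\MM_l^m$ denotes the module of scalar $\TT$-valued forms.

The proof in \cite{PP} inverts the matrix $\bm{E}=(\Ecal_1,\Ecal_q)$. This plan goes back to Pellarin \cite[Proposition 19]{Pel12}, who treated weak forms with a matrix of Anderson generating functions, and we keep it. The work lies in showing that $\bm{E}$ is invertible on all of $\Omega$ and in bounding its inverse at the cusp. In \cite{PP}, the behavior at the cusp comes from $A$-expansions, which rest on an entire interpolation of $a\mapsto a(t)$, on its growth, and on an identity of Perkins \cite{PerMZ}. Invertibility comes from the formula $\det\bm{E}=-\pitilde L(\chi_t,q)h$, where $h$ is Gekeler's cusp form. For this one must know that $h$ spans the forms of weight $q+1$ and type $1$, and that $-h^{q-1}$ is the discriminant of a Drinfeld module of rank two, hence has no zero. Perkins' earlier treatment of the determinant \cite[Theorem 4.3]{Per} needs less at the cusp, but it also relies on a one-dimensional space spanned by a form already known to have no zero. Pellarin later extended the arguments of \cite{PP} to several variables \cite[Theorem E]{Pel19}, and Gezmi\c{s} and \"Ulkem \cite{GU}, working with Anderson generating functions, obtained a structure theorem in arbitrary rank.

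We replace all these ingredients with the estimate
\begin{equation}\label{introkey}
\left\|\frac{\det\bm{E}(z)}{w(z)}-1\right\|<1\quad\text{for }|z|_\Im\geq1,\qquad\text{where } w(z)=\sum_{b\in A}\frac1{z+b}.
\end{equation}
To prove it, we discard the terms of the series in which $a$ or $b$ is non-constant and add up the rest. The region $|z|_\Im\geq 1$ is a neighborhood of the cusp and meets every orbit, so \eqref{introkey} settles both questions at once. No fact about the spaces of scalar modular forms is needed for \eqref{introeq}. Estimating lattice sums on the fundamental domain by reduction to finite lattices is a familiar technique in the work of Gekeler, for instance \cite{Gek97,GekII}. Our contribution is to apply it to $\bm{E}$, which we have not seen done elsewhere.

In \S\ref{tools} we collect the standard facts we need. The estimate is Proposition \ref{key}, and the structure theorem is Theorem \ref{structure}. The theorem includes a criterion for $\MM_k^m(\rho_t^*)$ to be non-zero, whose statement in \cite{PP} needs a correction (Remark \ref{correction}). The last two sections are applications, and are not used for the structure theorem. They recover the equivalent forms of regularity at infinity \cite[Theorem 4.23]{PP} in \S\ref{regularity}, and stability under Hecke operators \cite[Proposition 5.12]{PP} in \S\ref{hecke}. References to \cite{PP} are to the arXiv text of March 2016.

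\section{Basic tools}\label{tools}

Let $K_\infty=\FF_q((\theta^{-1}))$, with $|\theta|=q$, and let $\CC_\infty$ be the completion of an algebraic closure of $K_\infty$. Put $\Gamma=\GL_2(A)$. A prime on a sum or a product means that the zero index is left out.

\subsection{The fundamental domain}
For $z\in\Omega=\CC_\infty\setminus K_\infty$, let $|z|_\Im$ be the distance from $z$ to $K_\infty$. The affinoids
\[\Omega_n=\{z:|z|\leq q^n,\ |z|_\Im\geq q^{-n}\},\qquad n\geq 0,\]
cover $\Omega$. For $a,b\in A$ we have $|az+b|\geq|a||z|_\Im$ and $|b|\leq\max(|az+b|,|az|)$. Hence
\begin{equation}\label{discrete}
|az+b|\geq q^{-2n}\max(|a|,|b|)\qquad(z\in\Omega_n).
\end{equation}
Set
\[\Sfrak=\{z\in\Omega:|z|_\Im\geq1\},\qquad\Ffrak=\{z\in\Sfrak:|z|=|z|_\Im\}.\]
The same two inequalities give
\begin{equation}\label{orth}
|az+b|=\max(|az|,|b|)\qquad(z\in\Ffrak).
\end{equation}
A matrix $\gamma=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)$ acts by $\gamma z=(az+b)/j(\gamma,z)$, where $j(\gamma,z)=cz+d$. We include the proof of the following well-known fact.

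\begin{lemma}\label{domain}
We have $\Sfrak=\Ffrak+A$ and $\Omega=\Gamma\Ffrak$.
\end{lemma}

\begin{proof}
Suppose that $|z+b|\geq1$ for all $b\in A$, as is the case for $z\in\Sfrak$. Every element of $K_\infty$ is at distance $<1$ from $A$, so $|z|_\Im=\min_{b\in A}|z+b|$, and a translate of $z$ lies in $\Ffrak$. This gives the first claim.

For any $z\in\Omega$, by \eqref{discrete} there is a non-zero element $cz+d$ of $Az+A$ of least absolute value. Then $c,d$ are coprime, so they form the bottom row of some $\gamma\in\Gamma$. By minimality, $|\gamma z+b|\geq1$ for all $b\in A$, and the previous paragraph applies to $\gamma z$.
\end{proof}

\subsection{Functions with values in the Tate algebra}
The algebra $\TT$ consists of the series $x=\sum_{i\geq0}x_it^i$ with $x_i\in\CC_\infty$ tending to zero. We put $\|x\|=\max_i|x_i|$ and $\tau(x)=\sum_i x_i^qt^i$, and we give $\TT^2$ the maximum norm. The ring $\TT^\circ=\{x:\|x\|\leq1\}$ contains $a(t)$ for all $a\in A$. For $x,y\in\TT$ we write
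\[x\equiv y\quad\text{if}\quad\|x-y\|<1.\]
Congruences in $\TT^\circ$ can be added, multiplied and twisted by $\tau$. If $x\equiv1$, then $x$ is a unit of $\TT^\circ$, by the geometric series.

A function $f:\Omega\to\TT$ is \emph{rigid analytic} if, on each $\Omega_n$, it is a uniform limit of rational functions without poles in $\Omega_n$. In other words, it is an affinoid function on each $\Omega_n\times\{|t|\leq1\}$. Such an $f$ is bounded on each $\Omega_n$. If all its values lie in $\TT^\times$, then $1/f$ is rigid analytic, because an affinoid function without zeros is a unit \cite[\S7.1]{BGR}.

\subsection{The uniformizer}
The product $e(z)=z\prod'_{b\in A}(1+z/b)$ is $\FF_q$-linear with derivative $1$. Its logarithmic derivative is therefore
\[w(z):=\sum_{b\in A}\frac1{z+b}=\frac1{e(z)}.\]
This function is $A$-periodic, and $0<|w(z)|\leq|z|_\Im^{-1}$ on $\Omega$. For $z\in\Ffrak$ and non-zero $a,b\in A$, \eqref{orth} gives $|1+az/b|\geq|1+z/b|$. Taking the product over $b$, we get
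\begin{equation}\label{wa}
|w(az)|\leq|a|^{-1}|w(z)|\qquad(z\in\Ffrak,\ a\in A\setminus\{0\}).
\end{equation}

The usual uniformizer is $u=w/\pitilde$, where $\pitilde$ is the Carlitz period; for us, $\pitilde$ is just a non-zero constant. \emph{All limits below are taken as $|z|_\Im\to\infty$}, or equivalently as $u\to0$. Recall that $u$ identifies $A\backslash\{|z|_\Im\geq q^n\}$ with a punctured disc for large $n$. An $A$-periodic rigid analytic function $f$ thus has a Laurent expansion $\sum_{i\in\ZZ}c_iu^i$ near infinity, with $c_i\in\TT$ (see \cite[\S5]{Gek88}, and \cite[\S2.3]{Per} for values in $\TT$). We write $f\in\TT[[u]]$ if $c_i=0$ for all $i<0$. Cauchy's inequalities $\|c_i\|r^i\leq\sup_{|u|=r}\|f\|$ give the usual criterion for a removable singularity:
\begin{equation}\label{removable}
f\in\TT[[u]]\quad\Longleftrightarrow\quad wf\to0.
\end{equation}

\section{Vectorial modular forms}\label{vmf}

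\subsection{Definitions}
Let $k\in\ZZ$ and let $m$ be a class modulo $q-1$. We denote by $\MM_k^m$ the $\TT$-module of rigid analytic functions $f:\Omega\to\TT$ such that
\[f(\gamma z)=j(\gamma,z)^k(\det\gamma)^{-m}f(z)\quad(\gamma\in\Gamma),\qquad f\in\TT[[u]].\]
Its $\CC_\infty$-valued elements form the space $M_k^m$ of Drinfeld modular forms.

For a matrix $\gamma$ over $A$, let $\gamma(t)$ be the result of replacing $\theta$ with $t$. For $\gamma\in\Gamma$, let $\rho_t^*(\gamma)$ be the inverse transpose of $\gamma(t)$. The next definition is that of \cite[Definition 3.4]{PP}.

\begin{definition}\label{VMFdef}
A rigid analytic function $\Hcal=\binom{h_1}{h_2}:\Omega\to\TT^2$ is a \emph{weak VMF} of weight $k$ and type $m$ if $u^n\Hcal\to0$ for some $n\geq 0$, and
\begin{equation}\label{modularity}
\Hcal(\gamma z)=j(\gamma,z)^k(\det\gamma)^{-m}\rho_t^*(\gamma)\Hcal(z)\qquad(\gamma\in\Gamma).
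\end{equation}
It is a \emph{VMF} if moreover
\begin{equation}\label{regular}
h_1\to0\quad\text{and}\quad uh_2\to0,
\end{equation}
and a \emph{cuspidal} VMF if $\Hcal\to0$. The modules of VMF and of cuspidal VMF are denoted by $\MM_k^m(\rho_t^*)$ and $\SSS_k^m(\rho_t^*)$.
\end{definition}

Since \eqref{regular} implies $u\Hcal\to0$, the VMF are exactly the rigid analytic solutions of \eqref{modularity} and \eqref{regular}. For translations, \eqref{modularity} reads
\begin{equation}\label{translation}
h_1(z+a)=h_1(z),\qquad h_2(z+a)=h_2(z)-a(t)h_1(z)\qquad(a\in A).
\end{equation}

\subsection{The Eisenstein matrix}
By \eqref{discrete}, the series
\[\Ecal_1(z)=\binom{\epsilon_1(z)}{\epsilon_2(z)}=\sideset{}{'}\sum_{a,b\in A}\frac1{az+b}\binom{a(t)}{b(t)}\]
and $\Ecal_q=\tau(\Ecal_1)$ converge uniformly on each $\Omega_n$, in any order. Put
\[\bm{E}=(\Ecal_1,\Ecal_q),\qquad D=\det\bm{E}=\epsilon_1\tau(\epsilon_2)-\epsilon_2\tau(\epsilon_1).\]
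For $\gamma\in\Gamma$, the change of index $(a,b)\mapsto(a,b)\gamma$ shows that
\begin{equation}\label{Emod}
\bm{E}(\gamma z)=\rho_t^*(\gamma)\,\bm{E}(z)\,\diag\bigl(j(\gamma,z),j(\gamma,z)^q\bigr).
\end{equation}
In particular, $\epsilon_1$ and $D$ are $A$-periodic.

\begin{proposition}\label{key}
At every point of $\Sfrak$ we have
\[\|\epsilon_2\|\leq1,\qquad\epsilon_1/w\equiv-1,\qquad D/w\equiv1.\]
\end{proposition}

\begin{proof}
On $\Sfrak$ all the denominators $az+b$ have absolute value at least $1$, which gives the first claim. For the other two, we may assume $z\in\Ffrak$, by periodicity and Lemma \ref{domain}.

Summing over $b$ first gives $\epsilon_1(z)=\sum_{a\neq0}a(t)w(az)$. Each of the $q-1$ constants $a$ contributes $w(z)$. By \eqref{wa}, the other terms have norm at most $|w(z)|/q$. Hence $\epsilon_1/w\equiv-1$.

By \eqref{orth}, $|az+b|\geq q$ unless $a,b\in\FF_q$. Therefore
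\[w\equiv v:=\sum_{b\in\FF_q}\frac1{z+b}=\frac1{z-z^q},\]
and
\[\epsilon_2\equiv\sideset{}{'}\sum_{a,b\in\FF_q}\frac b{az+b}=\sideset{}{'}\sum_{a,b\in\FF_q}\Bigl(1-\frac{az}{az+b}\Bigr)=(q^2-1)-(q-1)zv=zv-1=z^qv.\]
These are congruences in $\TT^\circ$, so we may substitute them into the determinant:
\[\frac Dw=\frac{\epsilon_1}w\,\tau(\epsilon_2)-\epsilon_2\,w^{q-1}\,\tau\Bigl(\frac{\epsilon_1}w\Bigr)\equiv-z^{q^2}v^q+z^qv^q=\bigl((z-z^q)v\bigr)^q=1.\qedhere\]
\end{proof}

\begin{corollary}\label{invertible}
The matrix $\bm{E}$ has a rigid analytic inverse on $\Omega$. At every point of $\Sfrak$, the matrix $\bm{N}:=\diag(w^{-1},1)\,\bm{E}$ lies in $\GL_2(\TT^\circ)$, and so acts isometrically on $\TT^2$.
\end{corollary}

\begin{proof}
On $\Sfrak$ we have $|w|\leq 1$, so by the proposition $\bm{N}$ has entries in $\TT^\circ$ and determinant $D/w\equiv1$. Thus $\bm{N}\in\GL_2(\TT^\circ)$, and $D(z)\in\TT^\times$ for $z\in\Sfrak$. By \eqref{Emod} and Lemma \ref{domain}, $D(z)\in\TT^\times$ for all $z\in\Omega$. Hence $1/D$ is rigid analytic.
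\end{proof}

\subsection{Module structure}

\begin{theorem}[Pellarin--Perkins]\label{structure}
For every integer $k$ and every class $m$ modulo $q-1$,
\[\MM_k^m(\rho_t^*)=\MM_{k-1}^m\,\Ecal_1\oplus\MM_{k-q}^m\,\tau(\Ecal_1).\]
If $\mu\in\{0,\dots,q-2\}$ represents $m$, this module is non-zero if and only if
\[k\equiv2m+1\pmod{q-1}\quad\text{and}\quad k\geq\mu(q+1)+1.\]
\end{theorem}

\begin{proof}
By Corollary \ref{invertible}, the formula
\[\Hcal=\binom{h_1}{h_2}=\bm{E}\binom{f_1}{f_2}=f_1\Ecal_1+f_2\tau(\Ecal_1)\]
defines a $\TT$-linear bijection between pairs $(f_1,f_2)$ of rigid analytic functions and rigid analytic functions $\Hcal:\Omega\to\TT^2$. By \eqref{Emod}, $\Hcal$ satisfies \eqref{modularity} if and only if $f_1$ and $f_2$ transform with type $m$ and with weights $k-1$ and $k-q$ respectively. Suppose that this is so; then $f_1,f_2$ are $A$-periodic. We have
\begin{equation}\label{isometry}
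\binom{h_1}{wh_2}=\bm{N}\binom{wf_1}{wf_2},
\end{equation}
and $\bm{N}$ is an isometry at each point of $\Sfrak$. So \eqref{regular} holds if and only if $wf_1\to0$ and $wf_2\to0$. By \eqref{removable}, this means that $f_1,f_2\in\TT[[u]]$. The decomposition follows.

The last assertion is now a question about scalar forms. The coefficients of the powers of $t$ in an element of $\MM_l^m$ lie in $M_l^m$, so $\MM_l^m\neq0$ if and only if $M_l^m\neq0$. It is classical that $\bigoplus_{l,m}M_l^m=\CC_\infty[g,h]$, where $g$ has weight $q-1$ and type $0$, and $h$ has weight $q+1$ and type $1$ \cite[(5.13)]{Gek88}. Hence $M_l^m\neq0$ exactly when $l\in\mu(q+1)+(q-1)\ZZ_{\geq0}$. If this set contains $k-q$, it contains $k-1$. So $\MM_k^m(\rho_t^*)\neq0$ exactly when it contains $k-1$, which is the stated condition.
\end{proof}

\begin{remark}\label{correction}
The criterion is printed in \cite[Theorem 3.9]{PP} as $k\equiv2m-1\pmod{q-1}$, for $k>0$. This agrees with ours for $q=2$, but must be corrected for $q\geq3$. For $q>3$ it excludes $\Ecal_1\in\MM_1^0(\rho_t^*)$. For $q\geq3$ it is satisfied by $k=m=1$, although $\MM_1^1(\rho_t^*)=0$.
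\end{remark}

\begin{remark}
We have $\MM_l^m=M_l^m\otimes_{\CC_\infty}\TT$; compare \cite[Lemma 13]{Pel12}. Indeed, choose a basis $(\phi_i)$ of the finite-dimensional space $M_l^m$ and points $z_j\in\Omega$ with $\phi_i(z_j)=\delta_{ij}$. Comparing coefficients of powers of $t$ gives $f=\sum_if(z_i)\phi_i$ for all $f\in\MM_l^m$. Thus $\MM_k^m(\rho_t^*)$ is free over $\TT$, of rank $\dim M_{k-1}^m+\dim M_{k-q}^m$.
\end{remark}

\begin{corollary}\label{bounded}
A rigid analytic solution $\Hcal$ of \eqref{modularity} is a VMF if and only if $h_1\to0$ and $\Hcal$ is bounded on $\Sfrak$. In particular, $\tau$ maps $\MM_k^m(\rho_t^*)$ to $\MM_{qk}^m(\rho_t^*)$.
\end{corollary}

\begin{proof}
These conditions imply \eqref{regular}. Conversely, a scalar form is bounded for $|z|_\Im>q^n$ when $n$ is large, and the rest of $\Ffrak$ lies in $\Omega_n$. Being periodic, it is bounded on $\Sfrak$. So is $\bm{E}$, and Theorem \ref{structure} applies. Finally, $\tau$ preserves both conditions and fixes the entries of $\rho_t^*(\gamma)$.
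\end{proof}

\section{Regularity at infinity and roots of unity}\label{regularity}

\subsection{Specialization}
Let $\zeta\in\CC_\infty$ be algebraic over $\FF_q$, with minimal polynomial $\pfrak\in A$. Evaluation at $t=\zeta$ is a homomorphism $\ev_\zeta:\TT\to\CC_\infty$ which does not increase norms. A non-zero element of $\TT$ is a unit times a polynomial, by Weierstrass preparation \cite[\S5.2.2]{BGR}, so it vanishes at only finitely many $\zeta$.

Let $\Gamma_1(\pfrak)$ be the group of matrices in $\Gamma$ with bottom row congruent to $(0,1)$ modulo $\pfrak$. Write $(\phi|_k^m[\gamma])(z)=(\det\gamma)^mj(\gamma,z)^{-k}\phi(\gamma z)$. A rigid analytic function $\phi:\Omega\to\CC_\infty$ belongs to $M_k^m(\Gamma_1(\pfrak))$ if $\phi|_k^m[\gamma]$ equals $\phi$ for all $\gamma\in\Gamma_1(\pfrak)$ and is bounded on $\Sfrak$ for all $\gamma\in\Gamma$.

\subsection{Equivalent conditions}
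Put $\psi_1(z)=\pitilde^{-1}\sum_{a\in A}a(t)/(z-a)$. It is clear from the series that $\psi_1\to0$ and that $\psi_1(z+a)=\psi_1(z)+a(t)u(z)$ for $a\in A$.

\begin{theorem}[Pellarin--Perkins]\label{reg}
For a weak VMF $\Hcal=\binom{h_1}{h_2}$ of weight $k$ and type $m$, the following are equivalent.
\begin{enumerate}
\item $\Hcal\in\MM_k^m(\rho_t^*)$.
\item Both $h_1$ and $\psi_1h_1+uh_2$ lie in $u\TT[[u]]$.
\item $\bm{E}^{-1}\Hcal\in\MM_{k-1}^m\oplus\MM_{k-q}^m$.
\item $\ev_\zeta(h_1)\in M_k^{m+1}(\Gamma_1(\pfrak))$ for infinitely many $\zeta$, where $\pfrak$ is the minimal polynomial of $\zeta$.
\end{enumerate}
In this case, the condition in {\rm(4)} holds for every $\zeta$.
\end{theorem}

\begin{proof}
The two functions in (2) are $A$-periodic by \eqref{translation}. By \eqref{removable}, they lie in $u\TT[[u]]$ if and only if they tend to zero. As $\psi_1\to0$, this is equivalent to (1). The equivalence of (1) and (3) is Theorem \ref{structure}.

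For $\gamma=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)\in\Gamma$, the first row of \eqref{modularity} gives
\begin{equation}\label{firstrow}
\ev_\zeta(h_1)|_k^{m+1}[\gamma]=d(\zeta)\ev_\zeta(h_1)-c(\zeta)\ev_\zeta(h_2).
\end{equation}
Together with Corollary \ref{bounded}, this shows that (1) implies the condition in (4) for every $\zeta$.

Finally, assume (4), and write $\bm{E}^{-1}\Hcal=\binom{f_1}{f_2}$. As before, $f_1$ and $f_2$ obey the transformation laws required in (3). Take $\zeta$ as in (4). By \eqref{firstrow} with $(c,d)=(1,0)$, the function $\phi=\ev_\zeta(h_2)$ is bounded on $\Sfrak$. By \eqref{translation} it is $\pfrak A$-periodic. Applying \eqref{removable} to $\phi(\pfrak z)$, we see that $\phi$ has a limit at infinity. Hence
\[\ev_\zeta(h_1)(z)=\phi(z)-\phi(z+1)\to0.\]
Now evaluate \eqref{isometry} at $\zeta$. On $\Sfrak$, the matrix $\ev_\zeta(\bm{N})$ and its inverse have entries of absolute value at most $1$, so $w\ev_\zeta(f_i)\to0$ for $i=1,2$. Each Laurent coefficient of $f_i$ of negative index therefore vanishes at $\zeta$. This happens for infinitely many $\zeta$, so these coefficients are zero, and (3) holds.
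\end{proof}

\begin{remark}
The two functions in (2) are the entries of the vector written $\Psi_1^{-1}\Upsilon\Hcal$ in \cite{PP}. In (4) the type is $m+1$, as in \cite[Proposition 4.12]{PP}; it is printed as $m$ in \cite[Theorem 4.23]{PP}.
\end{remark}

\section{Hecke operators}\label{hecke}

Fix an integer representing $m$. For a non-singular $2\times2$ matrix $\beta$ over $A$, put
\[(\Hcal|\beta)(z)=(\det\beta)^mj(\beta,z)^{-k}\,\beta(t)^{tr}\,\Hcal(\beta z).\]
This is a right action, and \eqref{modularity} says that $\Gamma$ fixes $\Hcal$. Let $\pfrak\in A$ be monic and irreducible. For $\Hcal$ satisfying \eqref{modularity}, define $T_\pfrak\Hcal=\pfrak^{k-m}\sum_\beta\Hcal|\beta$, where $\beta$ runs over the matrices with determinant in $\pfrak\FF_q^\times$, modulo $\Gamma$ on the left. Right multiplication by $\Gamma$ permutes these classes, so $T_\pfrak\Hcal$ again satisfies \eqref{modularity}. The usual triangular representatives give
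\begin{equation}\label{heckeformula}
(T_\pfrak\Hcal)(z)=\pfrak^k\begin{pmatrix}\pfrak(t)&0\\0&1\end{pmatrix}\Hcal(\pfrak z)+\sum_{\substack{b\in A\\|b|<|\pfrak|}}\begin{pmatrix}1&0\\b(t)&\pfrak(t)\end{pmatrix}\Hcal\Bigl(\frac{z+b}\pfrak\Bigr).
\end{equation}

\begin{proposition}[Pellarin--Perkins]
The modules $\MM_k^m(\rho_t^*)$ and $\SSS_k^m(\rho_t^*)$ are stable under $T_\pfrak$.
\end{proposition}

\begin{proof}
The imaginary parts of $\pfrak z$ and $(z+b)/\pfrak$ tend to infinity with that of $z$. The matrices in \eqref{heckeformula} are lower triangular and independent of $z$. If $\Hcal$ is a VMF, then $h_1\to0$ and $\Hcal$ is bounded on $\Sfrak$, by Corollary \ref{bounded}. So the first coordinate of $T_\pfrak\Hcal$ tends to zero and the second is bounded near infinity, which gives \eqref{regular}. Likewise, $\Hcal\to0$ implies $T_\pfrak\Hcal\to0$.
\end{proof}

\begin{remark}
In \cite{Pel19}, Pellarin defines vectorial modular forms by boundedness at infinity, and proves Hecke stability in that setting for a large class of representations \cite[Theorem A]{Pel19}. Corollary \ref{bounded} lets us use the same point of view for forms defined by \eqref{regular}.
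\end{remark}

\end{document}
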